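\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\TM{\hat{T}M}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathcal Q}
\def\K{\mathcal K}
\def\Lie{\mathcal L}
\def\tr{\operatorname{tr}}

\begin{document}

\title[$C^0$-rigidity of the geodesics]{Metrizability of irreducible sprays: $C^0$-rigidity of the geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We call a spray irreducible if its Weyl curvature and the dynamical covariant derivatives of this curvature have no common invariant subspace. In dimension at least three, generic sprays and the geodesic sprays of generic Finsler functions are irreducible. We prove that an irreducible spray whose flow is a $C^0$-limit of Finsler geodesic flows is itself Finsler metrizable. We also prove that every continuous metric having the geodesics of an irreducible spray is locally Finslerian, up to a coboundary. It follows that a generic Finsler function is determined by its unparameterized geodesics, even among continuous metrics, and that on a closed manifold the projectively metrizable sprays are nowhere dense in the $C^0$ topology.
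\end{abstract}

\maketitle

\section{Introduction}

A spray is the geometric form of an autonomous second order system that is homogeneous in the velocities. Its geodesics can be regarded as parameterized curves or as oriented paths, and each point of view leads to an inverse problem.

The Finsler metrizability problem asks whether the parameterized geodesics are those of a Finsler function. Muzsnay \cite{M06} gave criteria in terms of the holonomy distribution. Explicit tests are known for isotropic sprays \cite{BM14}, see also the recent papers \cite{DY,LS}.

The projective metrizability problem asks the same question for the oriented paths, and is governed by the linear equations of Rapcs\'ak \cite{Rap}. For straight lines it is Hilbert's fourth problem, which has a large family of solutions, many of them not smooth \cite{Pog}. In the plane this flexibility persists for very general systems of curves, as Busemann \cite[\S 11]{Bus} showed for continuous metrics, and \'Alvarez Paiva and Berck \cite{AB} for smooth reversible ones.

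Both problems belong to the inverse problem of the calculus of variations. It has been known since Douglas \cite{Dou} that a multiplier must make the Jacobi endomorphism and its derivatives self-adjoint. These algebraic conditions explain why a smooth Lagrangian is usually unique when it exists \cite{AT,Hen}; for the projective setting see \cite{BC,CMS}. Kruglikov and Matveev \cite{KM} proved that a generic path structure in dimension at least three has no smooth Lagrangian. Uniqueness was studied in \cite{Mat} for pseudo-Riemannian metrics and in \cite{Lang} for real analytic Finsler surfaces. Extending an example of Yang \cite{Yang}, Bucataru and Muzsnay \cite{BM12} showed that the deformation $S-2\lambda F\C$ of the geodesic spray of $F$ is not Finsler metrizable for almost every $\lambda$. More general holonomy invariant factors were treated in \cite{EM}. In all these results the unknown is smooth, and genericity refers to a topology that controls the curvature. They do not say whether the rigidity survives when one passes to continuous metrics or to uniform limits.

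We show that it does, in every dimension $n\geq3$, for the class of irreducible sprays. This class contains an open and dense set of sprays, and the geodesic sprays of an open and dense set of Finsler functions. We prove three statements about an irreducible spray $S$. First, a continuous metric whose shortest paths include the short geodesics of $S$ is locally a smooth Finsler metric up to a coboundary, and this Finsler metric is unique up to a constant factor and a closed $1$-form. Second, if the flow of $S$ is a $C^0$-limit of geodesic flows of Finsler functions $F_j$, then $S$ is Finsler metrizable, and the $F_j$ converge after rescaling. No bound on the $F_j$, on their convexity or on their derivatives is assumed. This is an analogue of the theorem of Eliashberg and Gromov on $C^0$-limits of symplectic maps \cite{Eli,Gro}. Third, on a closed manifold, if $S$ is a uniform limit of projectively metrizable sprays, then $S$ is locally projectively metrizable. In particular, the generic non-metrizability of \cite{KM} holds against all continuous metrics and, on closed manifolds, on a set that is open in the $C^0$ topology.

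The algebraic part of the argument is the classical one quoted above. What we add is that continuous metrics and $C^0$-limits produce convex generalized solutions of Rapcs\'ak's equations, and that such solutions are smooth. We do not classify reducible sprays, for which the first two statements can fail, and we do not know whether the third holds on open manifolds.

The paper is organized as follows. Section \ref{sec:prelim} collects some facts about generalized functions on the tangent bundle. In Section \ref{sec:sprays} we define irreducible sprays and prove that they are generic. Section \ref{sec:weak} treats the weak solutions of the metrizability problems. The three statements above are Theorems \ref{thm:metric}, \ref{thm:flows} and \ref{thm:closed} of Section \ref{sec:rigidity}.

\section{Preliminaries}\label{sec:prelim}

Unless otherwise stated, $M$ is a connected smooth manifold of dimension $n\geq 3$. We denote by $\pi:\TM\to M$ the tangent bundle without its zero section, by $(x^i,y^i)$ the induced coordinates, and by $\C=y^i\partial/\partial y^i$ the Liouville vector field. Subscripts $x^i,y^i$ indicate partial derivatives, and $d_JL=L_{y^i}dx^i$. A $1$-form is semi-basic if it is a combination of the $dx^i$. Homogeneity always means positive homogeneity in $y$. A $1$-form $\beta$ on $M$ is identified with the function $\beta_i(x)y^i$.

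We will work with generalized functions, in the sense of Schwartz, and with tensors having such coefficients. They can be pulled back by submersions. A generalized symmetric form $h$ is \emph{semi-positive} if $h(X,X)\geq0$ for all smooth $X$. In this case its coefficients are Radon measures, and locally $h=\hat h\mu$, where the measure $\mu$ is the trace of $h$ and $\hat h$ is a measurable field of semi-positive forms of trace one.

\begin{lem}\label{lem:ode}
Work on a connected manifold.
\begin{itemize}
\item[i)] Let $w$ be a vector valued generalized function with $dw=Aw+b$, where $A$ and $b$ are smooth. Then $w$ is smooth. If $b=0$, then $w$ vanishes everywhere or nowhere.
\item[ii)] Let $\Omega$ be a smooth $2$-form of rank at least $4$ at every point, and let $\mu$ be a generalized function with $d(\mu\Omega)=0$. Then $\mu$ is smooth and vanishes everywhere or nowhere. If $d\Omega=0$, then $\mu$ is constant.
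\end{itemize}
\end{lem}

\begin{proof}
Locally $w$ lies in some Sobolev space $H^s$, and the equation puts it in $H^{s+1}$. Hence $w$ is smooth. If $b=0$, it satisfies a homogeneous linear ordinary differential equation along each curve, and i) follows. For ii), the bundle map $\xi\mapsto\xi\wedge\Omega$ is injective on covectors, because $\xi\wedge\Omega=0$ with $\xi\neq0$ forces $\Omega$ to have rank at most $2$. Applying a smooth left inverse to $d\mu\wedge\Omega=-\mu\,d\Omega$, we obtain $d\mu=\mu\tau$, where $\tau$ is smooth and vanishes if $d\Omega=0$.
\end{proof}

Let $\Q$ be the vector bundle over $\TM$ whose fibre at $(x,y)$ is $T_xM/\R y$. For a $1$-homogeneous generalized function $L$ on $\TM$, the \emph{Hessian} $h_{ij}=L_{y^iy^j}$ satisfies $h_{ij}y^j=0$, and so it is a symmetric form on $\Q$. We say that $L$ is \emph{convex} if $h$ is semi-positive.

Fix an auxiliary Riemannian metric, with unit sphere bundle $UM$, and let $\Delta$ be the Laplacian of the fibres of $UM$. On $UM$ we have $\tr h=(\Delta+n-1)L$, and the kernel of $\Delta+n-1$ on each fibre consists of the linear functions. Therefore
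\begin{equation}\label{split}
L=L^0+\beta,\qquad L^0=(\Delta+n-1)^{-1}\tr h,
\end{equation}
where $\beta$ is a generalized $1$-form on $M$ and the inverse is taken on the fibrewise orthogonal complement of the linear functions. This inverse is self-adjoint and continuous on test functions, hence continuous on generalized functions. Thus $L^0$ depends continuously on $h$, it is smooth if $h$ is, and it vanishes if $h=0$.

A \emph{Finsler function} is a smooth, positive, $1$-homogeneous function $F$ on $\TM$ whose Hessian is positive definite on $\Q$. We do not assume that $F$ is reversible, and we write $d_F$ for its distance function. If a smooth $1$-homogeneous function has positive definite Hessian, then its restriction to each $T_xM$ is the support function of a convex body with interior points. It therefore becomes a Finsler function near any given point of $M$ after the addition of a closed $1$-form. If it is even in $y$, it is already a Finsler function.

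\section{Sprays and their Weyl curvature}\label{sec:sprays}

We refer to \cite{BM12,Shen} for the standard facts recalled here. A spray is a smooth vector field on $\TM$ of the form $S=y^i\partial/\partial x^i-2G^i\partial/\partial y^i$, with $2$-homogeneous coefficients $G^i$. We denote its flow by $\varphi_t$. Its exponential map is of class $C^1$ near the zero section, where its fibre derivative is the identity. The connection and the Jacobi endomorphism $\Phi=(R^i_j)$ are given by
\[
N^i_j=G^i_{y^j},\qquad \delta y^i=dy^i+N^i_jdx^j,\qquad R^i_j=2G^i_{x^j}-S(N^i_j)-N^i_kN^k_j .
\]
With $\delta/\delta x^j=\partial/\partial x^j-N^k_j\partial/\partial y^k$, we have
\begin{equation}\label{lie}
\begin{gathered}
\Lie_Sdx^i=\delta y^i-N^i_jdx^j,\qquad \Lie_S\delta y^i=-R^i_jdx^j-N^i_j\delta y^j,\\
\Big[S,\frac{\delta}{\delta x^j}\Big]=N^k_j\frac{\delta}{\delta x^k}+R^k_j\frac{\partial}{\partial y^k}.
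\end{gathered}
\end{equation}
The dynamical covariant derivative acts on vectors by $(\nabla X)^i=S(X^i)+N^i_jX^j$, and on other tensors by the Leibniz rule. Since $\nabla y=0$ and $\Phi y=0$, both $\nabla$ and $\Phi$ descend to $\Q$. The \emph{Weyl curvature} $W$ is the trace-free part of $\Phi$ on $\Q$.

The sprays with the same oriented geodesics as $S$ are the \emph{projectively related} sprays $\widetilde S=S-2P\C$, where $P$ is $1$-homogeneous. For them $\widetilde N^i_j=N^i_j+P\delta^i_j+P_{y^j}y^i$, and $\widetilde\Phi-\Phi$ is a multiple of the identity on $\Q$, see \cite[Section 4]{BM12}. Hence $\widetilde W=W$, and $\widetilde\nabla T=\nabla T-2sPT$ for an $s$-homogeneous endomorphism $T$ of $\Q$. It follows that, for every $k$, the linear span of $W,\nabla W,\dots,\nabla^kW$ at a point depends only on the projective class of $S$.

\begin{defn}
A spray is \emph{irreducible} if, for every $u\in\TM$, the only subspaces of $\Q_u$ invariant under all the endomorphisms $\nabla^kW(u)$, $k\geq0$, are $0$ and $\Q_u$.
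\end{defn}

We denote by $\K_u$ the space of symmetric bilinear forms on $\Q_u$ for which all the $\nabla^kW(u)$ are self-adjoint.

\begin{lem}\label{lem:schur}
Let $\mathcal A$ be a family of endomorphisms of a finite dimensional real vector space, with no common nontrivial invariant subspace. Let $\K$ be the space of symmetric forms for which all members of $\mathcal A$ are self-adjoint. If $\K$ contains a nonzero semi-positive form $\gamma$, then $\gamma$ is positive definite and $\K=\R\gamma$.
\end{lem}

\begin{proof}
The kernel of $\gamma$ is $\mathcal A$-invariant, so it is zero. For $\gamma'\in\K$, the endomorphism $\gamma^{-1}\gamma'$ is diagonalizable and commutes with $\mathcal A$. Its eigenspaces are invariant, so it is a scalar.
\end{proof}

A $1$-homogeneous generalized function $L$ is a \emph{weak Hamel function} of $S$ if it satisfies Rapcs\'ak's equations $S(L_{y^i})=L_{x^i}$, that is,
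\begin{equation}\label{rap}
y^kL_{x^ky^i}-L_{x^i}=2G^kh_{ki}.
\end{equation}
We omit the word weak when $L$ is smooth. A $1$-form on $M$ solves \eqref{rap} if and only if it is closed. A Finsler function $F$ solves \eqref{rap} if and only if its geodesic spray is projectively related to $S$. That spray is then $S-2P\C$, with $P=S(F)/(2F)$. Accordingly, $S$ is \emph{projectively metrizable} if \eqref{rap} has a solution which is a Finsler function $F$, and \emph{Finsler metrizable} if one can also require $S(F)=0$.

The next proposition contains the Helmholtz conditions. We include the proof to show that they hold for weak solutions. It is valid for $n\geq2$.

\begin{prop}\label{prop:helm}
Let $L$ be a weak Hamel function of $S$, with Hessian $h$.
\begin{itemize}
\item[i)] We have $dd_JL=h_{ij}\,\delta y^i\wedge dx^j$ and $\nabla h=0$, and the forms $h(\nabla^kW\cdot,\cdot)$ are symmetric for all $k\geq0$.
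\item[ii)] If also $S(L)=0$, then $L_{x^i}=N^k_iL_{y^k}$, $\nabla d_JL=0$ and $R^k_jL_{y^k}=0$.
\end{itemize}
\end{prop}

\begin{proof}
Equations \eqref{rap} say that $\Lie_Sd_JL=dL$. Hence $\omega=dd_JL$ satisfies $\Lie_S\omega=0$. Write $\omega=h_{ij}\delta y^i\wedge dx^j+\frac12a_{ij}dx^i\wedge dx^j$, with $a_{ij}$ skew-symmetric. By \eqref{lie}, the coefficient of $\delta y^i\wedge dx^j$ in $\Lie_S\omega$ is $\nabla h_{ij}+a_{ij}$. Its symmetric and skew-symmetric parts give $\nabla h=0$ and $a_{ij}=0$. The remaining terms give $h_{ij}R^i_k\,dx^k\wedge dx^j=0$, so $h(W\cdot,\cdot)$ is symmetric. Applying $\nabla$ repeatedly, we obtain i).

Differentiating $S(L)=0$ with respect to $y^i$ gives $L_{x^i}+S(L_{y^i})=2N^k_iL_{y^k}$. Together with \eqref{rap}, this yields the first two formulae of ii). The first one means that $\delta L/\delta x^i=0$, and the third follows from the bracket in \eqref{lie}.
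\end{proof}

We now show that irreducibility is generic. The perturbation of the curvature along one geodesic is in the spirit of Klingenberg and Takens \cite{KT}, and a jet argument of the same kind underlies \cite{KM}. Homogeneous objects are given the Whitney $C^\infty$ topology of their restrictions to $UM$.

\begin{prop}\label{prop:generic}
\begin{itemize}
\item[i)] There is an open and dense set of Finsler functions on $M$ whose geodesic sprays are irreducible. The same holds among reversible Finsler functions.
\item[ii)] There is an open and dense set of sprays on $M$ which are irreducible and for which no $\K_u$ contains a positive definite form.
\end{itemize}
\end{prop}

\begin{proof}
Put $m=n-1$. We consider the tuple $\Psi=(W,\nabla W,\dots,\nabla^7W)(u)$, which depends on the $9$-jet of the spray, or on the $11$-jet of the Finsler function, at $u$. The properties in question are projectively invariant. We may therefore choose coordinates $(t,z)\in\R\times\R^m$ with $dt(u)>0$, and use the representative for which $t$ is an affine parameter. Its geodesics satisfy an equation $\ddot z=f(t,z,v)$, where $v=\dot z$. Identifying $\Q$ with $\R^m$, along a geodesic we have
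\[
N=-\tfrac12f_v,\qquad \Phi=-f_z+\tfrac12\frac{d}{dt}f_v-\tfrac14f_v^2,\qquad \nabla T=\frac{dT}{dt}+[N,T].
\]

Let $c(t)$ be the geodesic determined by $u$, and add to $f$ a term $b\cdot(z-c(t))$, where $b$ is matrix valued. Then $c$ remains a geodesic. Along $c$, the matrix $N$ does not change, and $\Phi$ changes by $-b$. Thus $\Psi$ changes by the values at $u$ of $-\nabla^kb^\circ$, $0\leq k\leq7$, where $b^\circ$ is the trace-free part of $b$. These values can be prescribed arbitrarily. Hence $\Psi$ is a submersion from the jets of sprays to the $8$-tuples of trace-free matrices.

For a Finsler function, the equation $\ddot z=f$ is the Euler--Lagrange equation of $\ell(t,z,v)=F(t,z,1,v)$, and $h=\ell_{vv}$. Add to $\ell$ the term $\frac12\langle a(t)(z-c(t)),z-c(t)\rangle$, with $a(t)$ symmetric. This does not change $h$, and it adds $b\cdot(z-c(t))$ to $f$, with $b=h^{-1}a$. Along $c$, the matrix $b$ is an arbitrary $h$-self-adjoint endomorphism, and $\nabla h=0$. Hence $\Psi$, written in an $h$-orthonormal frame, is a submersion from the jets of Finsler functions to the $8$-tuples of trace-free symmetric matrices.

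In both targets, preserving a given subspace of dimension $j$ imposes $j(m-j)$ independent linear conditions on each matrix, and these subspaces form a compact manifold of dimension $j(m-j)$. So the tuples with a nontrivial invariant subspace form a closed semialgebraic set of codimension at least $7(m-1)$. In the first target, the tuples which are self-adjoint for some positive definite form make up a semialgebraic set of codimension at least
\[
8\cdot\frac{m(m-1)}2-\Big(\frac{m(m+1)}2-1\Big)=\frac{(m-1)(7m-2)}2 .
\]
The union of the two sets is closed, since the kernel of a limiting semi-positive form is invariant. For $m\geq2$, both codimensions exceed $2m+1=\dim UM$. By Thom's transversality theorem \cite[Ch.~II]{GG}, the sections whose jets avoid the preimages of these closed sets form an open and dense set. In the reversible case one uses the projectivized tangent bundle in place of $UM$.
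\end{proof}

\section{Weak solutions of the metrizability problems}\label{sec:weak}

For the flat spray, $|y^1|$ is a convex weak Hamel function which is not smooth. We first show that irreducibility excludes such solutions.

\begin{prop}\label{prop:reg}
Let $S$ be irreducible, and let $L$ be a convex weak Hamel function of $S$, with Hessian $h$. Then either $h=0$, or $h$ is smooth and positive definite on $\Q$ everywhere. In the second case:
\begin{itemize}
\item[i)] every convex weak Hamel function of $S$ has the form $cL+\beta$, with a constant $c\geq0$ and a closed generalized $1$-form $\beta$;
\item[ii)] near each point of $M$ we have $L=F+dg$, where $F$ is a Finsler function that solves \eqref{rap} and $g$ is a generalized function on $M$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $u_0\in\TM$. Choose $k$ such that $W,\dots,\nabla^kW$ have no common nontrivial invariant subspace at $u_0$. Let $\K^k_u$ be the space of symmetric forms for which these $k+1$ endomorphisms are self-adjoint at $u$. It is the kernel of a linear map $\Lambda_u$ that depends smoothly on $u$, and $\Lambda h=0$ by Proposition \ref{prop:helm}.

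Suppose first that $\K^k_{u_0}$ contains no nonzero semi-positive form. The semi-positive forms of trace one make up a compact set, so the same is true at all nearby points. Write $h=\hat h\mu$ as in Section \ref{sec:prelim}. Since $\hat h(u)\in\K^k_u$ for $\mu$-almost every $u$, we obtain $h=0$ near $u_0$.

Otherwise, by Lemma \ref{lem:schur}, the space $\K^k_{u_0}$ is a line spanned by a positive definite form. Select a maximal set of components of $\Lambda$ that are linearly independent at $u_0$. Near $u_0$, their common kernel is a smooth line bundle, spanned by a positive definite form $\gamma$. Thus
\begin{equation}\label{line}
\K_u\subset\K^k_u\subset\R\gamma_u
\end{equation}
for $u$ near $u_0$, and $h=\mu\gamma$ for a nonnegative generalized function $\mu$. By Proposition \ref{prop:helm}, the form $\mu\Omega$ is closed, where
\begin{equation}\label{Omega}
\Omega=\gamma_{ij}\,\delta y^i\wedge dx^j
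\end{equation}
has rank $2(n-1)\geq4$. By Lemma \ref{lem:ode}, near $u_0$ the function $\mu$ is smooth, and it is either zero or positive.

Hence every point of $\TM$ has a neighbourhood on which $h$ vanishes, or one on which $h$ is smooth and positive definite. Since $\TM$ is connected, the first assertion follows.

Assume that $h\neq0$, and let $L'$ be another convex weak Hamel function. By Lemma \ref{lem:schur}, its Hessian is $ch$ for a smooth function $c\geq0$. Both $dd_JL$ and $dd_JL'=c\,dd_JL$ are closed, so $c$ is constant by Lemma \ref{lem:ode}. Then $L'-cL$ is a $1$-form that solves \eqref{rap}, which proves i).

In the decomposition \eqref{split}, the term $L^0$ is smooth. Equations \eqref{rap} express $y^k(\partial_k\beta_i-\partial_i\beta_k)$ in terms of $L^0$, so $d\beta$ is smooth. By the Poincar\'e lemma, $\beta$ is locally the sum of a smooth $1$-form and a differential $dg$. Then $L-dg$ is a Hamel function with positive definite Hessian. Adding a smooth function to $g$ makes it positive near the given point.
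\end{proof}

For irreducible sprays, local existence reduces to a test on the curvature. This is the fibre-global form of a familiar step of the multiplier method \cite{AT,CMS}. If every $\K_u$ contains a positive definite form, then \eqref{line} shows that $\K$ is a smooth line bundle. We choose a positive definite section $\gamma$ of it, and define $\Omega$ by \eqref{Omega}.

\begin{prop}\label{prop:test}
An irreducible spray is projectively metrizable near every point of $M$ if and only if every $\K_u$ contains a positive definite form and $d\Omega=\tau\wedge\Omega$ for a closed $1$-form $\tau$.
\end{prop}

\begin{proof}
A local solution $F$ gives $dd_JF=\mu\Omega$ with $\mu>0$, and we take $\tau=-d\log\mu$. These local forms agree, since $\tau$ is determined by $\tau\wedge\Omega$.

Conversely, let $B\subset M$ be a ball. As $n\geq3$, the manifold $\pi^{-1}(B)$ is simply connected. So $\tau=-d\log\mu$ on it, and $\omega=\mu\Omega$ is closed. Since $i_{\C}\omega=0$, the form $\omega$ descends to $UB\cong B\times S^{n-1}$. It vanishes on the fibres, so it is exact. A primitive is closed on each fibre, hence exact on each fibre, and after subtracting a differential we obtain a semi-basic primitive $\theta$. We pull it back to $\pi^{-1}(B)$ and put $L=\theta(S)$. From $i_S\omega=0$ we get $\Lie_S\theta=dL$. In coordinates, this says that $\theta=d_JL$ and that $L$ solves \eqref{rap}. The Hessian of $L$ is $\mu\gamma$, so $L$ is locally a Finsler function up to a closed $1$-form.
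\end{proof}

We turn to the metric version of the problem, in which no differentiability is assumed.

\begin{defn}
A continuous function $\rho:M\times M\to\R$ is \emph{compatible} with $S$ if $\rho(x,z)\leq\rho(x,w)+\rho(w,z)$ for all $x,w,z$, and if every point has a neighbourhood $U$ such that equality holds whenever $x,w,z$ lie, in this order, on a geodesic arc contained in $U$. We call $\rho$ a \emph{compatible metric} if, in addition, $\rho(x,z)+\rho(z,x)>0$ for $x\neq z$.
\end{defn}

Taking $x=w=z$ gives $\rho(x,x)=0$. The next proposition replaces the first variation formula, and it holds for every spray. We write $x_t=\pi\circ\varphi_t$ and $D_t=\rho(x_0,x_t)$.

\begin{prop}\label{prop:metric}
If $\rho$ is compatible with $S$, then there is a convex weak Hamel function $L$ of $S$ such that, locally on $\TM$ and for small $t>0$,
\begin{equation}\label{Dt}
D_t=\int_0^t\varphi_s^*L\,ds .
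\end{equation}
In any chart, $t^{-1}\rho(x,x+ty)\to L$ as $t\downarrow0$, in the sense of generalized functions.
\end{prop}

\begin{proof}
We work in a chart, on a relatively compact open subset of $\TM$. There
\begin{equation}\label{kt}
x_t=x+t\,k_t(x,y),\qquad k_0(x,y)=y,
\end{equation}
where $k_t$ is smooth in $(t,x,y)$. So for small $s,t>0$, the maps $(x_{-t},x_0)$ and $(x_0,x_s)$ are local diffeomorphisms into $M\times M$. Let $d_1\rho$ and $d_2\rho$ be the partial differentials of $\rho$ with respect to its two arguments. We define the semi-basic generalized $1$-forms
\[
\theta^+_t=(x_{-t},x_0)^*d_2\rho,\qquad \theta^-_s=-(x_0,x_s)^*d_1\rho .
\]

We claim that $\theta^+_t=\theta^-_s$. Take $e\in\R^n$ and a test function $\chi\geq0$ with small support, and put
\[
q(\varepsilon)=\int\big[\rho(x_{-t},x_0+\varepsilon e)+\rho(x_0+\varepsilon e,x_s)-\rho(x_{-t},x_s)\big]\,\chi\,dx\,dy .
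\]
The triangle inequality gives $q\geq0$, and additivity along geodesics gives $q(0)=0$. The function $q$ is smooth. Indeed, its third term is constant, and in each of the other two we can use the arguments of $\rho$ as variables of integration, which moves $\varepsilon$ into the smooth factor. Hence
\[
0=q'(0)=\langle(\theta^+_t-\theta^-_s)(e),\chi\rangle .
\]
Such functions $\chi$ span all test functions, so the claim follows.

The common value $\theta=\theta_i\,dx^i$ is independent of $s$ and $t$, so it is defined on all of $\TM$. Since $x_t(x,\lambda y)=x_{\lambda t}(x,y)$, it is $0$-homogeneous. Put $L=\theta_iy^i$. Using the chain rule and $(x_{-t},x_0)\circ\varphi_t=(x_0,x_t)$, we obtain
\[
dD_t=\varphi_t^*\theta-\theta,\qquad \partial_tD_t=\varphi_t^*L .
\]
As $D_t\to0$ uniformly when $t\downarrow0$, the second formula gives \eqref{Dt}. In particular, $t^{-1}D_t\to L$. Dividing the first formula by $t$ and letting $t\downarrow0$, we find $\Lie_S\theta=dL$. Comparing coefficients gives $\theta_i=L_{y^i}$ and $S(L_{y^i})=L_{x^i}$. Thus $L$ is a weak Hamel function.

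By \eqref{kt}, the function $\rho(x,x+ty)$ is the pull-back of $D_t$ by a local diffeomorphism that tends to the identity in $C^\infty$. Therefore $t^{-1}\rho(x,x+ty)\to L$. Finally, fix a small $v\in\R^n$, and write $x'=x+t(y+v)$. Then
\[
\rho(x,x+2ty)\leq\rho\big(x,x+t(y+v)\big)+\rho\big(x',x'+t(y-v)\big).
\]
Dividing by $t$ and letting $t\downarrow0$, we obtain $2L(x,y)\leq L(x,y+v)+L(x,y-v)$, as an inequality between generalized functions of $(x,y)$. Taking the limit of second difference quotients, we see that $L$ is convex.
\end{proof}

\section{Rigidity of the geodesics of an irreducible spray}\label{sec:rigidity}

We begin with the regularity and uniqueness of compatible metrics. Together with Proposition \ref{prop:test}, it gives the local solution of Busemann's form of the metrizability problem for irreducible sprays.

\begin{thm}\label{thm:metric}
Let $S$ be an irreducible spray on a manifold of dimension $n\geq3$, and let $\rho$ be a continuous, possibly asymmetric, metric compatible with $S$. Then near each point there are a Finsler function $F$, with the same oriented geodesics as $S$, and a continuous function $g$, such that
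\begin{equation}\label{rhoF}
\rho(x,z)=d_F(x,z)+g(z)-g(x)
\end{equation}
for all sufficiently close $x,z$. If $\rho$ is symmetric, one can take $F$ reversible and $g=0$.

Moreover, on a connected open set, any two Finsler functions with the oriented geodesics of $S$ are related by $F'=cF+\beta$, where $c>0$ is a constant and $\beta$ is a closed $1$-form.
\end{thm}

\begin{proof}
Let $L$ be given by Proposition \ref{prop:metric}, and let $h$ be its Hessian. By Proposition \ref{prop:reg}, locally $L=F+dg$, where either $F$ is a Finsler function solving \eqref{rap}, or $h=0$ and $F=0$. In the latter case we put $d_F=0$.

Short geodesics of a Finsler function are minimizing. So \eqref{Dt} gives \eqref{rhoF}, as an identity between generalized functions on the set of close distinct pairs. Integrating in $x$ against a test function of integral one shows that $g$ is continuous. Hence \eqref{rhoF} holds pointwise. The case $F=0$ would give $\rho(x,z)+\rho(z,x)=0$, and is excluded.

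If $\rho$ is symmetric, the last assertion of Proposition \ref{prop:metric} shows that $L$ is even in $y$. Then $L$ is the even part of $F$, so it is a reversible Finsler function, and we may use it in place of $F$ with $g=0$. The uniqueness statement is part i) of Proposition \ref{prop:reg}.
\end{proof}

We say that the flows $\varphi^j_t$ of a sequence of sprays $S_j$ \emph{converge in $C^0$} to $\varphi_t$ if every point of $\TM$ has a neighbourhood $O$, and a time $T>0$, such that $\varphi^j_t$ is defined on $O$ for $|t|\leq T$ and large $j$, and converges there uniformly to $\varphi_t$. Thus only the positions and the velocities of the geodesics are required to converge. By Gronwall's inequality, this holds whenever $S_j\to S$ locally uniformly.

\begin{thm}\label{thm:flows}
Let $S$ be an irreducible spray on a connected manifold $M$ of dimension $n\geq3$. Suppose that the geodesic flows of Finsler functions $F_j$ converge in $C^0$ to the flow of $S$. Then $S$ is the geodesic spray of a Finsler function $F$, and there are constants $c_j>0$ such that $c_jF_j\to F$ locally uniformly.
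\end{thm}

\begin{proof}
For $A\subset M$, let $m_j(A)$ be the supremum of $F_j$ on the unit vectors based in $A$. We rescale $F_j$ so that $m_j(A_0)=1$ for a fixed, nonempty, relatively compact open set $A_0$. This does not change the flows. Inside a chart we use Euclidean balls and the Euclidean norm, which affects $m_j$ only by bounded factors.

\emph{Step 1: the sequence $F_j$ is locally bounded.} We claim that there is $r_0>0$, locally uniform in $p$, such that for each $r<r_0$ and all large $j$,
\begin{equation}\label{double}
m_j\big(B(p,2r)\big)\leq8\,m_j\big(B(p,r)\big).
\end{equation}
Let $x\in B(p,2r)$, $x\neq p$, and put $t=|p-x|$ and $e=(p-x)/t$. If $|y-e|\leq\frac14$, then $|x+ty-p|<r/2$. At time $t$, the $S$-geodesic with initial velocity $y$ is at $x+ty+O(r^2)$ and has velocity $y+O(r)$. So for small $r$ and large $j$, the vector $\varphi^j_t(x,y)$ is based in $B(p,r)$ and has norm at most $2$. Since $F_j$ is invariant under its own flow,
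\[
F_j(x,y)\leq2\,m_j\big(B(p,r)\big).
\]
Using $\varphi^j_{-t}$, we obtain the same bound when $|y+e|\leq\frac14$. For $|v|=\frac14$, convexity gives $F_j(x,v)\leq\frac12F_j(x,v+e)+\frac12F_j(x,v-e)$, and \eqref{double} follows.

The set of points having a neighbourhood on which $m_j$ is bounded is open and nonempty. It is also closed, since finitely many applications of \eqref{double} pass from any small ball to the concentric ball of radius $r_0$. Hence it is all of $M$. By convexity, the functions $F_j(x,\cdot)$ are then Lipschitz, uniformly in $j$ and locally uniformly in $x$.

\emph{Step 2: shortest curves.} Fix $p$, and put $B=B(p,r)$ and $B'=B(p,r/2)$, where $r$ is small. At this scale the $S$-geodesics are nearly straight. By the convergence of positions and velocities, the following holds for large $j$: every $F_j$-geodesic that starts in $B'$ with a Euclidean unit velocity reaches $\partial B$ before time $2r$, and at the first such point its velocity points strictly outwards.

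For distinct $x,z\in B'$, let $\rho_j(x,z)$ be the least $F_j$-length of a curve from $x$ to $z$ in $\overline B$. A shortest curve exists, and it is a geodesic as long as it stays in $B$. We claim that it does not meet $\partial B$.

Suppose that $q$ is its first point on $\partial B$. Let $\nu$ be the outer normal at $q$, and let $w$ be the unit tangent of the arriving arc, so that $\langle w,\nu\rangle>0$. For small $\delta>0$, let $q_-$ be the point of the arriving arc at distance $\delta$ from $q$, and let $q_+$ be the first point after $q$ at distance $\delta$ from $q$. Then
\[
q-q_-=\delta w+o(\delta),\qquad q_+-q=\delta w',\qquad |w'|=1,\qquad\langle w',\nu\rangle\leq0 .
\]
Write $\|\cdot\|=F_j(q,\cdot)$, with $j$ fixed. The part of the curve between $q_-$ and $q_+$ has length at least $\delta(\|w\|+\|w'\|)-o(\delta)$. The chord joining these points lies in $\overline B$ and has length $\delta\|w+w'\|+o(\delta)$. The norm is strictly convex, and $w'$ stays in a compact set of unit vectors that does not contain $w$. So $\|w\|+\|w'\|-\|w+w'\|$ has a positive lower bound, and the chord is shorter for small $\delta$. This contradiction proves the claim.

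Thus $\rho_j(x,z)=F_j(x,y_j)$, where $|y_j|\leq2r$ and the $F_j$-geodesic with initial velocity $y_j$ reaches $z$ at time $1$. The convergence of the flows gives $\exp_xy_j-z\to0$ uniformly, where $\exp$ is the exponential map of $S$. For small $r$, the map $\exp_x$ is uniformly bi-Lipschitz on the ball $|y|\leq2r$, and the image of this ball contains $B'$. Using Step 1, we conclude that
\begin{equation}\label{rhoj}
\rho_j(x,z)-F_j(x,\exp_x^{-1}z)\to0\quad\text{uniformly on }B'\times B'.
\end{equation}

\emph{Step 3: passage to the limit.} By Step 1 and the triangle inequality, the $\rho_j$ are uniformly Lipschitz on $B'\times B'$. So a subsequence converges uniformly to a function $\rho$. By \eqref{rhoj} and homogeneity, the same subsequence of $F_j$ converges uniformly on the unit vectors based near $p$. A diagonal argument now gives a subsequence with $F_j\to F$ locally uniformly on $TM$.

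The function $F$ is continuous, nonnegative and $1$-homogeneous, and it is not identically zero because $m_j(A_0)=1$. From $F_j\circ\varphi^j_t=F_j$ we get $F\circ\varphi_t=F$, so $S(F)=0$. On $B'$ we have $\rho(x,z)=F(x,\exp_x^{-1}z)$. Therefore
\[
\rho\big(c(a),c(b)\big)=(b-a)F(\dot c)
\]
for every short $S$-geodesic $c$ and $a\leq b$. Since $\rho$ inherits the triangle inequality, it is compatible with $S$, and $D_t=tF$. By Proposition \ref{prop:metric}, $F$ is a convex weak Hamel function of $S$.

\emph{Step 4: $F$ is a Finsler function.} The Hessian $h$ of $F$ is not zero, because a nonnegative linear function vanishes. By Proposition \ref{prop:reg}, $h$ is smooth and positive definite. Write $F=F^0+\beta$ as in \eqref{split}, where $F^0$ is smooth. By Proposition \ref{prop:helm} we have $F_{x^i}=N^k_iF_{y^k}$, so $y^k\partial_i\beta_k-N^k_i\beta_k$ is smooth. Integrating against suitable test functions of $y$, we obtain a system $d\beta_k=A^l_k\beta_l+b_k$ with smooth coefficients. By Lemma \ref{lem:ode}, $\beta$ is smooth, and hence so is $F$.

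Suppose that $F(u)=0$ for some $u\in\TM$. Then $F$ vanishes along the orbit of $u$. Since $F\geq0$, the derivatives $F_{y^k}$ vanish there too. Differentiating $R^k_jF_{y^k}=0$ with respect to $y^i$ gives $R^k_jh_{ki}=0$ along this orbit. So $\Phi$ vanishes on $\Q$ along the orbit, and $\nabla^kW(u)=0$ for all $k$. As $\dim\Q_u\geq2$, this contradicts irreducibility. Hence $F$ is a Finsler function, and $S$ is its geodesic spray.

\emph{Step 5: convergence of the whole sequence.} Let $F'$ be another Finsler function with geodesic spray $S$, and put $\xi=d_JF'-(F'/F)\,d_JF$. This covector annihilates $y$. By Proposition \ref{prop:helm}, $\nabla\xi=0$ and $\xi\circ\Phi=0$. Hence $\xi\circ\nabla^k\Phi=0$ for all $k$, and the kernel of $\xi$ in $\Q$ is invariant under all the $\nabla^kW$. Irreducibility gives $\xi=0$, so $F'/F$ is constant on the fibres of $\TM$. It is also constant along geodesics, hence constant. The normalization on $A_0$ therefore determines $F$, and all convergent subsequences have the same limit.
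\end{proof}

When the parameterization is free, the $F_j$ need not be invariant under the approximating flows, and Step 1 is not available. On a closed manifold we can use instead the compactness of positive measures.

\begin{thm}\label{thm:closed}
Let $S$ be an irreducible spray on a closed connected manifold $M$ of dimension $n\geq3$. Suppose that $S_j\to S$ uniformly on $UM$, where each $S_j$ is projectively related to the geodesic spray of a Finsler function $F_j$. Then $S$ has a Hamel function $L$ on $\TM$ with positive definite Hessian. In particular, $S$ is projectively metrizable near every point, and globally so if $G^i(x,-y)=G^i(x,y)$. There are constants $c_j>0$ and closed $1$-forms $\alpha_j$ such that $c_jF_j+\alpha_j\to L$ as generalized functions.
\end{thm}

\begin{proof}
Put $L_j=c_jF_j+\alpha_j$, and write $L_j=L^0_j+\beta_j$ as in \eqref{split}. We choose $c_j$ so that the Hessian $h_j$ of $L_j$ satisfies $\int_{UM}\tr h_j=1$. By the Hodge decomposition, we can choose $\alpha_j$ so that $\beta_j$ is coexact. Then $\beta_j=d^*\mathcal G\,d\beta_j$, where $\mathcal G$ is the Green operator.

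After passing to a subsequence, the $h_j$ converge weakly, as measures, to a semi-positive $h$. Since $UM$ is compact, $\tr h$ has mass one. By \eqref{split}, the $L^0_j$ converge to a generalized function $L^0$ with Hessian $h$. In a chart, equations \eqref{rap} for $S_j$ and $L_j$ read
\[
y^k(d\beta_j)_{ki}=2G^k_j\,(h_j)_{ki}-y^k(L^0_j)_{x^ky^i}+(L^0_j)_{x^i},
\]
where $G^k_j$ are the coefficients of $S_j$. No derivative of these coefficients occurs. Since $G^k_j\to G^k$ locally uniformly and $h_j\to h$ as measures, the first term on the right converges to $2G^kh_{ki}$. The other two terms converge as generalized functions. Hence $d\beta_j$ converges, and so $\beta_j$ converges to a coexact generalized $1$-form $\beta$.

It follows that $L=L^0+\beta$ is a convex weak Hamel function of $S$, with $h\neq0$. By Proposition \ref{prop:reg} and its proof, $h$ is smooth and positive definite, and $L^0$ and $d\beta$ are smooth. Then $\beta=d^*\mathcal G\,d\beta$ is smooth, and so is $L$. By part i) of the same proposition, our two normalizations determine $L$. So the whole sequence converges.

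Locally, $L$ is a Finsler function up to a closed $1$-form. If the $G^i$ are even in $y$, then $L(x,y)+L(x,-y)$ solves \eqref{rap} and is a Finsler function on $M$.
\end{proof}

Combining the three theorems with Proposition \ref{prop:generic}, we obtain the following description of the generic situation.

\begin{corollary}\label{cor:generic}
Let $M$ be a connected manifold of dimension $n\geq3$.
\begin{itemize}
\item[i)] For an open and dense set of Finsler functions $F$, with geodesic spray $S$, every compatible metric is locally $c\,d_F(x,z)+g(z)-g(x)$. The Finsler metrizable sprays in the projective class of $S$ are exactly
\[
S-\frac{S(\beta)}{F+\beta}\,\C,
\]
where $\beta$ is a closed $1$-form with $F+\beta>0$.
\item[ii)] For an open and dense set of sprays, no nonempty open subset of $M$ carries a compatible metric, and the flow is not a $C^0$-limit of Finsler geodesic flows.
\item[iii)] If $M$ is closed, the projectively metrizable sprays are nowhere dense in the $C^0$ topology.
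\end{itemize}
\end{corollary}

\begin{proof}
Part i) follows from Theorem \ref{thm:metric} and the formula for the projective factor in Section \ref{sec:sprays}. By Proposition \ref{prop:helm}, the sprays in part ii) of Proposition \ref{prop:generic} are not projectively metrizable over any open set. So Theorems \ref{thm:metric} and \ref{thm:flows} give ii). If $M$ is closed, Theorem \ref{thm:closed} shows that these sprays lie outside the $C^0$-closure of the projectively metrizable ones. Since they are dense, iii) follows.
\end{proof}

Part i) treats all projective deformations at once, whereas \cite{BM12} treats the factors $P=\lambda F$, for an arbitrary $F$. In terms of parameters, let $t$ be the arc length along the geodesics $x(t)$ of a generic $F$. A reparameterization yields the arc length of another Finsler function only if it is locally of the form $\tilde t=c\,\big(t+g(x(t))\big)+\mathrm{const}$, for one function $g$ on $M$.

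Irreducibility cannot be dropped. For the flat spray, the solutions of Hilbert's fourth problem violate both the regularity and the uniqueness in Theorem \ref{thm:metric}. For Theorem \ref{thm:flows}, consider the hyperbolic metrics
\[
(dx^1)^2+\varepsilon\,e^{2x^1}\sum_{a>1}(dx^a)^2 .
\]
As $\varepsilon\to0$, their geodesic sprays converge smoothly to the spray with $G^1=0$ and $G^a=y^1y^a$. This spray has $R^1_b=0$ and $R^a_b=-(y^1)^2\delta^a_b$ for $a,b>1$. By Proposition \ref{prop:helm}, a Finsler function for it would be independent of $y^2,\dots,y^n$, which is impossible.

Finally, on a surface $W=0$, and local uniqueness fails \cite{AB}. On closed surfaces, generic uniqueness among smooth Finsler functions still holds, for a dynamical reason. Irie \cite{Irie} proved that, for a closed contact three-manifold, the defining contact forms whose periodic Reeb orbits have dense union make up a $C^\infty$-residual set. Those whose periodic orbits are all nondegenerate are also residual, by the usual transversality argument.

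\begin{prop}
On a closed connected surface, there is a residual set of Finsler functions $F$ such that every Finsler function with the same oriented geodesics has the form $cF+\beta$, with $c>0$ constant and $\beta$ closed.
\end{prop}

\begin{proof}
Through their unit cosphere bundles, the Finsler functions form an open set of contact forms on the cosphere bundle, and their geodesic flows are the Reeb flows. So for a residual set of $F$, the periodic orbits are nondegenerate and dense. Let $F'$ have the same oriented geodesics. Since $\Q$ has rank one, the Hessians satisfy $h'=ch$, where $c$ is a smooth $0$-homogeneous function. By Proposition \ref{prop:helm}, $c$ is a first integral. On a periodic orbit, $dc$ is fixed by the linearized return map, so it vanishes. Hence $c$ is constant, and $F'-cF$ is a $1$-form that solves \eqref{rap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J.C. \'Alvarez Paiva and G. Berck, \emph{Finsler surfaces with prescribed geodesics}, arXiv:1002.0243.

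\bibitem{AT} I. Anderson and G. Thompson, \emph{The inverse problem of the calculus of variations for ordinary differential equations}, Mem. Amer. Math. Soc. 98 (1992), no. 473.

\bibitem{BC} I. Bucataru and O. Constantinescu, \emph{Finsler metrizabilities and geodesic invariance}, arXiv:2303.14987.

\bibitem{BM12} I. Bucataru and Z. Muzsnay, \emph{Projective and Finsler metrizability: parameterization-rigidity of the geodesics}, Internat. J. Math. 23 (2012), 1250099, arXiv:1108.4628.

\bibitem{BM14} I. Bucataru and Z. Muzsnay, \emph{Finsler metrizable isotropic sprays and Hilbert's fourth problem}, J. Aust. Math. Soc. 97 (2014), 27--47.

\bibitem{Bus} H. Busemann, \emph{The Geometry of Geodesics}, Academic Press, 1955.

\bibitem{CMS} M. Crampin, T. Mestdag and D.J. Saunders, \emph{The multiplier approach to the projective Finsler metrizability problem}, Differential Geom. Appl. 30 (2012), 604--621.

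\bibitem{Dou} J. Douglas, \emph{Solution of the inverse problem of the calculus of variations}, Trans. Amer. Math. Soc. 50 (1941), 71--128.

\bibitem{DY} X. Duanmu and G. Yang, \emph{Global metrizability on sprays of scalar curvature}, arXiv:2609.18292.

\bibitem{EM} S.G. Elgendi and Z. Muzsnay, \emph{Metrizability of holonomy invariant projective deformation of sprays}, Canad. Math. Bull., published online 2020.

\bibitem{Eli} Ya.M. Eliashberg, \emph{A theorem on the structure of wave fronts and its applications in symplectic topology}, Funct. Anal. Appl. 21 (1987), 227--232.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{Gro} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Hen} M. Henneaux, \emph{Equations of motion, commutation relations and ambiguities in the Lagrangian formalism}, Ann. Physics 140 (1982), 45--64.

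\bibitem{Irie} K. Irie, \emph{Dense existence of periodic Reeb orbits and ECH spectral invariants}, J. Mod. Dyn. 9 (2015), 357--363.

\bibitem{KT} W. Klingenberg and F. Takens, \emph{Generic properties of geodesic flows}, Math. Ann. 197 (1972), 323--334.

\bibitem{KM} B. Kruglikov and V.S. Matveev, \emph{Almost every path structure is not variational}, Gen. Relativity Gravitation 54 (2022), 121.

\bibitem{Lang} J. Lang, \emph{Projectively equivalent Finsler metrics on surfaces of negative Euler characteristic}, arXiv:1908.02701.

\bibitem{LS} B. Li and Z. Shen, \emph{Geometric quantities in spray geometry and their applications to Finsler geometry}, arXiv:2610.31896.

\bibitem{Mat} V.S. Matveev, \emph{Geodesically equivalent metrics in general relativity}, J. Geom. Phys. 62 (2012), 675--691.

\bibitem{M06} Z. Muzsnay, \emph{The Euler-Lagrange PDE and Finsler metrizability}, Houston J. Math. 32 (2006), 79--98.

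\bibitem{Pog} A.V. Pogorelov, \emph{Hilbert's Fourth Problem}, Winston and Wiley, 1979.

\bibitem{Rap} A. Rapcs\'ak, \emph{\"Uber die bahntreuen Abbildungen metrischer R\"aume}, Publ. Math. Debrecen 8 (1961), 285--290.

\bibitem{Shen} Z. Shen, \emph{Differential Geometry of Spray and Finsler Spaces}, Kluwer, 2001.

\bibitem{Yang} G. Yang, \emph{Some classes of sprays in projective spray geometry}, Differential Geom. Appl. 29 (2011), 606--614.

\end{thebibliography}

\end{document}
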